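# Sharp Hermitian–Yang–Mills approximation and optimal regularity for the Wess–Zumino–Witten equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** K.-R. Wu proved that the Perron solution $V$ of the Wess–Zumino–Witten equation is the uniform limit of Fubini–Study potentials of Hermitian–Yang–Mills metrics. We prove that the error is $O(\log k/k)$, that this rate is optimal even after renormalization, and that the convergence holds in Hölder and Sobolev norms. If $V$ is a smooth family of Kähler potentials, we prove convergence in $C^2$ on every polarized manifold. We also show that $V$ is always $C^{1,1}$ up to the boundary and solves the equation almost everywhere.

## 1. Introduction

### Setting

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge1$. Let $D$ be a domain with smooth nonempty boundary in a flat complex torus $B$ of dimension $m$. This includes every smoothly bounded domain in $\mathbb C^m$, pseudoconvex or not. It also includes the tubes $D'+i(\mathbb R/\mathbb Z)^m$ with $D'\Subset\mathbb R^m$. These correspond to harmonic maps into the space of Kähler potentials, and to geodesics when $m=1$.

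Put
$$M=\overline D\times X,\qquad \beta=i\sum_j dz_j\wedge d\bar z_j,\qquad \Delta=\sum_j\partial_{z_j}\partial_{\bar z_j},\qquad \omega_u=\omega+i\partial\bar\partial u,$$
where $\partial\bar\partial$ is taken on $M$. We write $\psi$ for a local potential of $\omega$. A function $u$ is *fibrewise Kähler* if $\omega_u>0$ on each $\{z\}\times X$. Fix a fibrewise Kähler $v\in C^\infty(\partial M)$.

An upper semicontinuous function $u$ on $D\times X$ is *subharmonic on graphs* if $\psi(f(z))+u(z,f(z))$ is subharmonic for every local holomorphic map $f$ from $D$ to $X$. Let $\mathcal G_v$ be the set of such $u$ with $\limsup_{z\to\zeta}u(z,x)\le v(\zeta,x)$ for all $(\zeta,x)\in\partial M$. Then $V=\sup\mathcal G_v$ is the Perron solution of the Wess–Zumino–Witten equation
$$\omega_V^{\,n+1}\wedge\beta^{m-1}=0,\qquad V|_{\partial M}=v.\tag{1}$$

Except in Theorem C and Section 2, we assume that $\omega$ is the curvature of a Hermitian line bundle $(L,h)$, with $h=e^{-\psi}$ locally. On $E_k=H^0(X,L^k)$ define
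$$\|s\|^2_{\mathrm{Hilb}_k(u)}=\int_X|s|_{h^k}^2e^{-ku}\omega^n,\qquad FS_k(H)=\frac1k\log\sup_{\|s\|_H\le1}|s|^2_{h^k}.$$
The mean curvature of a Hermitian metric $H$ on the bundle $\overline D\times E_k$ is
$$K(H)=-\sum_j\partial_{\bar z_j}(H^{-1}\partial_{z_j}H).$$
By Donaldson [D1] (see also [CS]), there is a unique metric $H_k$, smooth up to the boundary, with $K(H_k)=0$ and $H_k|_{\partial D}=\mathrm{Hilb}_k(v)$. Put
$$u_k=FS_k(H_k).$$
Throughout, $k$ is large and $C,c>0$ are independent of $k$.

### Previous results

Wu [W1] proved that $u_k\to V$ uniformly when $D\subset\mathbb C^m$ is strongly pseudoconvex, without a rate. He also proved that $V$ solves (1) *if* it is $C^2$. In [W2] he extended this to regular domains, continuous data and harmonic maps. The regularity of $V$ obtained there is continuity, and it requires $[\omega]$ to be integral. Removing that assumption is left open in [W2].

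For geodesics, convergence is due to Phong–Sturm [PS], and the bound $O(\log k/k)$ to Berndtsson [B2]. For $m=1$, the $C^{1,1}$ regularity of $V$ is due to Chu–Tosatti–Weinkove [CTW], after Chen [Ch].

Convergence in $C^2$ was known under symmetry assumptions which force $V$ to be smooth and fibrewise Kähler. These are the cases of toric data (Song–Zelditch [SZ], Rubinstein–Zelditch [RZ]) and invariant data on abelian varieties (Feng [Fe]). Without symmetry, Finski [Fi] compared Bergman geodesics with $L^2$ norms along smooth geodesics. Deleporte–Zelditch [DZ] treated the real-analytic initial value problem for short times.

### New results

**Theorem A.**

(a) *For all $D$, $(X,L)$ and $v$ as above,*
$$-\frac Ck\le u_k-V\le\frac{n\log k+C}{k},\qquad C^{-1}k^{-n}\,\mathrm{Hilb}_k(V)\le H_k\le C\,\mathrm{Hilb}_k(V).$$

(b) *In the same generality,*
$$\|\nabla(u_k-V)\|^2_{L^2(M)}\le C\,\frac{\log k}{k},\qquad \|\nabla(u_k-V)\|_{L^\infty(M)}\le Ck^{(n-1)/2}.$$
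*Consequently $u_k\to V$ in $C^{0,\alpha}(M)$ for $\alpha<\frac2{n+1}$, and in $W^{1,p}(M)$ for $p<\frac{2n}{n-1}$ (all finite $p$ if $n=1$).*

(c) *For every $n$ there are data $v$, with $X=\mathbb P^n$ and $D$ the unit disc, such that*
$$\inf_{t\in\mathbb R}\|u_k-V-t\|_{L^\infty(M)}\ge\frac{n\log k}{4k}-\frac Ck .$$

**Theorem B.** *Suppose that $V\in C^\infty(M)$ and that $V$ is fibrewise Kähler. Then $u_k\to V$ in $C^2(M)$. More precisely, there is $b\in C(M)$ such that, uniformly on $M$,*
$$u_k=V+\frac{n\log k}{k}+\frac bk+o\Big(\frac1k\Big),\qquad \nabla(u_k-V)=o(k^{-1/2}),\qquad\nabla^2(u_k-V)=o(1).$$

No symmetry is assumed. When $D$ is the disc, the hypothesis holds on every $X$ for a nonempty open set of boundary data [D2]. Some hypothesis is necessary, since $V$ need not belong to $C^2(M)$ [DL].

**Theorem C.** *For every compact Kähler manifold $(X,\omega)$ and every $m$, we have $V\in C^{1,1}(M)$. Moreover, $V$ is the unique function in $C^{1,1}(M)$ that is subharmonic on graphs and solves (1), with the equation holding almost everywhere.*

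By [DL], this regularity is optimal. Theorem C removes Wu's $C^2$ hypothesis and, for smooth data, his integrality assumption.

Theorem A(a) extends Berndtsson's bound to all $m$, following the scheme of [B2, W1]. Theorem C is new for $m\ge2$. To my knowledge, Theorem A(c), the Hölder convergence in A(b), and Theorem B are new even for $m=1$. I do not claim that the exponents in A(b) are optimal, and I do not know whether $u_k\to V$ in $C^1$ for all $v$.

### Standard tools

Let $\varrho$ solve $\Delta\varrho=1$ in $D$ with $\varrho|_{\partial D}=0$. Then $\varrho<0$ in $D$ and $d\varrho\neq0$ on $\partial D$.

A smooth fibrewise Kähler function on $\partial M$ or on $M$ extends to one on $B\times X$: extend it smoothly and multiply by a cutoff in $z$. We extend $v$ in this way.

Besides standard elliptic theory, we use two facts.

**Bergman asymptotics** (Tian, Catlin, Zelditch; see [MM, Theorem 4.1.1]). If $U,\varphi\in C^\infty(B\times X)$ and $U$ is fibrewise Kähler, then uniformly on $B\times X$,
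$$\exp\Big(k\,FS_k\big(\mathrm{Hilb}_k(U+\varphi/k)\big)-kU\Big)=\frac{k^ne^{\varphi}}{(2\pi)^nn!}\,\frac{(\omega_U|_X)^n}{\omega^n}\,\big(1+O(k^{-1})\big).\tag{2}$$

**Ohsawa–Takegoshi extension** [De], in two forms.

- (OT1) There are $k_1$ and $C$ with the following property. For $k\ge k_1$, every continuous $\omega$-psh $\varphi$ and every $x\in X$, some $s\in E_k$ with $s(x)\ne0$ satisfies
$$\int_X|s|_{h^k}^2e^{-(k-k_1)\varphi}\omega^n\le C\,|s(x)|_{h^k}^2e^{-(k-k_1)\varphi(x)}.$$
- (OT2) Let $\mathbb B\subset\mathbb C^m$ be a ball, and let $L'$ be a semipositive Hermitian line bundle on $\mathbb B\times X$. Every holomorphic section $s$ of $K_X\otimes L'$ over the central fibre has a holomorphic extension $\tilde s$ such that the average of $\|\tilde s(z)\|_{L^2(X)}^2$ over $\mathbb B$ is at most $C_m\|s\|_{L^2(X)}^2$.

## 2. Proof of Theorem C

### 2.1 An elliptic regularization

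We identify real $(1,1)$-forms $\alpha$ with Hermitian forms, and write $\alpha_X$ for the restriction to $TX$. A *lift* is a tuple $Y_j=\partial_{z_j}+\xi_j$, $1\le j\le m$, with $\xi_j\in T^{1,0}X$. If $\alpha_X>0$, put
$$W(\alpha)=\min_{\text{lifts}}\sum_j\alpha(Y_j,\bar Y_j)=\sum_j\big(\alpha_{j\bar j}-\alpha_{j\bar\nu}\,\alpha_X^{\bar\nu\mu}\,\alpha_{\mu\bar j}\big).$$
The minimum is attained at the *horizontal lift*, which is $\alpha$-orthogonal to $TX$. Thus $W$ is concave and homogeneous of degree one. Its differential is $\dot\alpha\mapsto\sum\dot\alpha(Y_j,\bar Y_j)$, with $Y_j$ horizontal. Schur's determinant formula gives
$$\alpha^{n+1}\wedge\beta^{m-1}=\tfrac{n+1}{m}\,W(\alpha)\,\alpha_X^n\wedge\beta^m.\tag{3}$$

On the open convex cone $\Gamma=\{\alpha_X>0,\ W(\alpha)>0\}$ define the concave function
$$F(\alpha)=\log W(\alpha)+\log(\alpha_X^n/\omega^n).$$
Let $\Gamma_0$ consist of the forms $\alpha'$ with $\sum\alpha'(Y_j,\bar Y_j)\ge0$ for all lifts. Such forms satisfy $\alpha'_X\ge0$. Hence
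$$\alpha\in\Gamma,\ \alpha'\in\Gamma_0\quad\Longrightarrow\quad\alpha+\alpha'\in\Gamma\ \text{ and }\ F(\alpha+\alpha')\ge F(\alpha).\tag{4}$$
A $C^2$ function $u$ is subharmonic on graphs exactly when $\omega_u\in\Gamma_0$ everywhere.

Note that $W(\omega_{v+A\varrho})=W(\omega_v)+A$. Set
$$A_0=1+\sup|W(\omega_v)|,\qquad f=F(\omega_{v+A_0\varrho}),\qquad\overline u=v-A_0\varrho,\qquad\underline u=v+A_1\varrho,$$
where $A_1$ is so large that $F(\omega_{\underline u})\ge f+(n+1)\log5$. For $0<\varepsilon\le1$ consider the problem
$$\omega_u\in\Gamma\ \text{ and }\ F(\omega_u)=f+\log\varepsilon\ \text{ on }M,\qquad u|_{\partial M}=v.\tag{5}$$

**Proposition 1.** *Smooth solutions of (5) satisfy $\|u\|_{C^2(M)}\le C$, with $C$ independent of $\varepsilon$.*

We obtain the estimate by differentiating the equation along holomorphic deformations, an idea that goes back to Bedford–Taylor [BT]. Our deformations are local and are adapted to the maximum point of a test function, so no curvature terms appear. The boundary barrier is of the type used in [CKNS].

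### 2.2 Proof of Proposition 1

**Step 1: the linearized operator.** Let $Y_j$ be the horizontal lift for $\omega_u$, and put
$$T(\alpha)=\frac{\sum_j\alpha(Y_j,\bar Y_j)}{W(\omega_u)}+\operatorname{tr}_{\omega_u|_X}\alpha_X,\qquad\mathcal L\chi=T(i\partial\bar\partial\chi),\qquad\tau=T(\omega+\beta).$$
The operator $\mathcal L$ is the linearization of (5). It is elliptic, and $|\mathcal L\chi|\le C\|\chi\|_{C^2}\,\tau$.

We have $T(\omega_u)=n+1$. For $\alpha\in\Gamma$, the arithmetic–geometric mean inequality gives
$$T(\alpha)\ge(n+1)\exp\frac{F(\alpha)-F(\omega_u)}{n+1}.$$
So $T(\omega_{\underline u})\ge5(n+1)$. Also $T(\omega_{\underline u})\ge2c\tau$, because $\omega_{\underline u}-2c(\omega+\beta)\in\Gamma$ for small $c>0$. Therefore $w=u-\underline u$ satisfies
$$-\mathcal Lw=T(\omega_{\underline u})-(n+1)\ge c\tau+3.\tag{6}$$
In particular $w\ge0$.

At an interior maximum of $u-\overline u$ we would have $\omega_{\overline u}\ge\omega_u$, contradicting $W(\omega_{\overline u})<0$. Hence $\underline u\le u\le\overline u$. This bounds $u$ on $M$ and $\nabla u$ on $\partial M$.

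For a constant real unit vector field $a$ on $B$, translation invariance and concavity give
$$\mathcal L(\partial_au)=\partial_af,\qquad\mathcal L(\partial_a^2u)\ge\partial_a^2f.$$
Apply the maximum principle to $\pm\partial_au-Cw$ and to $\partial_a^2u-Cw$, using (6). This gives
$$|\partial_au|\le C,\qquad\sup_M\partial_a^2u\le\sup_{\partial M}\partial_a^2u+C.\tag{7}$$

**Step 2: charts and weights.** Choose finitely many coordinate balls $U_\gamma\subset X$, with coordinates and potentials $\psi_\gamma$ defined near $\overline U_\gamma$. Choose smooth functions $\chi_\gamma:\overline U_\gamma\to[-1,0]$, equal to $-1$ on $\partial U_\gamma$, such that the sets $\{\chi_\gamma=0\}$ cover $X$. Let $C_0\ge1$ bound the differentials of all transition maps on the sets $\overline U_\gamma\cap\overline U_{\gamma'}$. Put
$$\phi_\gamma=\psi_\gamma+u,\qquad\theta_\gamma=\chi_\gamma\log(2C_0)-Nw.$$
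By (6), we can fix $N\ge1$ so that $\mathcal L\theta_\gamma\ge3N$. The functions $\theta_\gamma$ are uniformly bounded, and
$$C_0e^{\theta_\gamma(z,x)}=\tfrac12e^{\theta_{\gamma'}(z,x)}\qquad\text{if }x\in\partial U_\gamma\text{ and }\chi_{\gamma'}(x)=0.\tag{8}$$
In the rest of this proof, $\nabla$ and $\nabla^2$ denote real Euclidean derivatives in a chart. We often omit $\gamma$.

**Step 3: holomorphic deformations.** In a chart, (5) reads
$$\hat F[\phi]:=\log W(i\partial\bar\partial\phi)+\log\det(\phi_{\mu\bar\nu})=\hat f+\log\varepsilon,$$
where $\hat f$ is a fixed smooth function.

Let $a\in\mathbb C^m$ and $\xi\in\mathbb C^n$, and let $\lambda(z,x)$ be holomorphic. Regard $e=(a,\lambda\xi)$ as a real vector field. For small real $t$, put
$$\Psi_t(z,x)=(z+ta,\ x+t\lambda(z,x)\xi).$$
This map is holomorphic, and its differential maps lifts bijectively to lifts. Its fibrewise Jacobian is $1+t\lambda_\xi$, where $\lambda_\xi=\sum_\mu\xi^\mu\,\partial\lambda/\partial x_\mu$. Hence
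$$\hat F[\phi\circ\Psi_t]=\hat f\circ\Psi_t+\log\varepsilon+\log|1+t\lambda_\xi|^2.$$
Differentiating once and twice at $t=0$, and using concavity, gives
$$\mathcal L[\nabla\phi(e)]=\nabla\hat f(e)+2\operatorname{Re}\lambda_\xi,\qquad\mathcal L[\nabla^2\phi(e,e)]\ge\nabla^2\hat f(e,e)-2|\lambda_\xi|^2.\tag{9}$$

Given $p\in D\times U_\gamma$, we take $\lambda$ affine with $\lambda(p)=1$ and $\partial\lambda(p)=2\partial\theta(p)$. Near $p$ set
$$\sigma=e^{\theta-\theta(p)}/|\lambda|.$$
The function $\log|\lambda|$ is pluriharmonic and has the same differential as $\theta$ at $p$. So at $p$,
$$\sigma=1,\quad d\sigma=0,\quad\mathcal L\sigma=\mathcal L\theta\ge3N,\quad\operatorname{Re}\lambda_\xi=\nabla\theta(0,\xi),\quad|\lambda_\xi|\le|\nabla_x\theta|\,|\xi|.\tag{10}$$
Moreover, if $|\xi|=e^{\theta(p)}$, then $|\sigma\lambda\xi|=e^\theta$ near $p$.

**Step 4: the fibre gradient.** Let $P\ge0$ be the maximum of $\nabla\phi_\gamma(0,\xi)$ over the compact set
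$$\mathcal S=\{(\gamma,p,\xi):\ p\in\overline D\times\overline U_\gamma,\ |\xi|=e^{\theta_\gamma(p)}\}.$$
Suppose it is attained at $(\gamma,p,\xi)$.

If $p\in\partial M$, then $P\le C$ by Step 1. If $p\in\overline D\times\partial U_\gamma$, then $|\nabla_x\phi_\gamma|\le C_0|\nabla_x\phi_{\gamma'}|+C$ and (8) give $P\le P/2+C$.

Otherwise $\sigma\,\nabla\phi(0,\lambda\xi)$ has a local maximum at $p$. Since $\nabla\theta(0,\xi)=-NP+O(1)$ at $p$, equations (9) and (10) give
$$0\ge3NP-2NP-C.$$
So $P\le C$ in every case. Together with (7), this proves $|\nabla u|\le C$.

**Step 5: the fibre Hessian.** Fix $a\in\mathbb C^m$ with $|a|\le1$. Let $Q_a$ be the maximum of $\nabla^2\phi_\gamma((a,\xi),(a,\xi))$ over $\mathcal S$, attained at $(\gamma,p,\xi)$.

Suppose first that $p\in D\times U_\gamma$. Put
$$q_0=\partial_a^2u,\qquad q_1=\nabla^2\phi((a,0),(0,\lambda\xi)),\qquad q_2=\nabla^2\phi((0,\lambda\xi),(0,\lambda\xi)).$$
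Then $q_0+2\sigma q_1+\sigma^2q_2$ has a local maximum at $p$. By (9), (10) and Step 4,
$$0\ge\mathcal L(q_0+2q_1+q_2)+2(q_1+q_2)\mathcal L\theta\ge-C+2(q_1+q_2)\mathcal L\theta$$
at $p$. Thus
$$(q_1+q_2)(p)\le C\qquad\text{if }p\in D\times U_\gamma.\tag{11}$$

Now take $a=0$. In the interior case, (11) says $Q_0\le C$. If $p\in\partial M$, then $Q_0\le C$ because $u=v$ there. If $p\in\overline D\times\partial U_\gamma$, the chain rule, Step 4 and (8) give $Q_0\le Q_0/4+C$.

Hence $\nabla_x^2\phi$ is bounded above. Its trace is positive, so $|\nabla_x^2u|\le C$.

**Step 6: the Hessian on the boundary.** Let $p_0=(z_0,x_0)\in\partial M$. Use a chart with $\chi_\gamma(x_0)=0$, translate so that $z_0=0$, and let $\nu$ be the inner unit normal to $\partial D$ at $0$. On $\partial M$ we have $w=0$, and $dw$ is a bounded multiple of $d\varrho$. This bounds $\nabla^2w(p_0)$ on pairs of tangent vectors.

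Let $(a,\xi)$ be a unit vector tangent to $\partial M$ at $p_0$. As $A$ ranges over skew-Hermitian matrices, $A\nu$ ranges over all of $T_0\partial D$. So there is a skew-Hermitian $A$, of bounded norm, with
$$\nabla\varrho(Ay)=-\nabla^2\varrho(a,y)\quad\text{at }0,\ \text{ for all }y\in T_0\partial D.$$
The vector field $\Xi=(a+Az,\xi)$ then satisfies $\Xi\varrho=O(|z|^2)$ on $\partial D$. Hence $|\Xi w|\le C|z|^2$ on $\partial M$.

The flow of $\Xi$ consists of unitary motions in $z$ and translations in $x$, so it preserves $\hat F$. Thus $\mathcal L(\Xi\phi)=\Xi\hat f$, and $|\mathcal L(\Xi w)|\le C(1+\tau)$.

On the intersection of $M$ with a ball of fixed small radius about $p_0$, consider
$$\pm\Xi w-N_1|p-p_0|^2-N_2w.$$
For large $N_1$, these functions are nonpositive on the boundary of that region. For $N_2\gg N_1$, they are $\mathcal L$-subharmonic by (6). So they are nonpositive throughout, and they vanish at $p_0$. Therefore
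$$|\partial_\nu\Xi w(p_0)|\le N_2\,\partial_\nu w(p_0)\le C.$$
This bounds the normal–tangential derivatives.

Finally, on $\partial M$ the fibre metric $g=\omega_v|_X$ is fixed, and
$$\Delta u=\varepsilon e^f\,\frac{\omega^n}{(\omega_v|_X)^n}+\sum_ju_{j\bar\kappa}\,g^{\bar\kappa\mu}\,u_{\mu\bar j}.$$
The right side is now bounded, and hence so is $\partial_\nu^2u$. Thus $|\nabla^2u|\le C$ on $\partial M$.

**Step 7: the remaining derivatives.** By (7), $\nabla_z^2u$ is bounded above. Since $\Delta u>0$, it is bounded.

Take $|a|=1$ in Step 5. The pure second derivatives are bounded, so
$$Q_a=2\max_{\gamma,p}e^{\theta_\gamma}|\nabla_x\partial_au|+O(1).$$
If the maximum point for $Q_a$ is interior, (11) gives $Q_a\le C$. If it lies in $\partial M$, Step 6 gives the same bound. If it lies in $\overline D\times\partial U_\gamma$, then (8) gives $Q_a\le Q_a/2+C$. So the mixed derivatives are bounded too. ∎

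### 2.3 Passage to the limit

For $\varepsilon=1$, the function $v+A_0\varrho$ solves (5). The set of $\varepsilon$ for which (5) is solvable is open, because the Dirichlet problem for $\mathcal L$ is invertible.

For $\varepsilon\ge\varepsilon_0>0$, Proposition 1 and the equation confine $\omega_u$ to a compact subset of $\Gamma$. There the equation is uniformly elliptic and concave. The Evans–Krylov estimate up to the boundary [GT, §17.8] and Schauder estimates give closedness. So (5) has a smooth solution $u^\varepsilon$ for every $\varepsilon\in(0,1]$.

Clearly $u^\varepsilon\in\mathcal G_v$. For $\varepsilon<1$ put $\delta=\varepsilon^{1/(n+1)}$. We claim that
$$(1-\delta)u+\delta\underline u\le u^\varepsilon\qquad\text{for all }u\in\mathcal G_v.\tag{12}$$
Each $u(\cdot,x)$ lies below the harmonic extension of $v(\cdot,x)$, and these extensions form a continuous function on $M$. So if (12) fails, then $u-\varphi$ attains a positive maximum at an interior point $p$, where $\varphi=(u^\varepsilon-\delta\underline u)/(1-\delta)$.

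Restricting to holomorphic graphs through $p$, the sub-mean value inequality shows that $\omega_\varphi(p)\in\Gamma_0$. Since $\omega_{u^\varepsilon}=(1-\delta)\omega_\varphi+\delta\omega_{\underline u}$, (4) gives, at $p$,
$$F(\omega_{u^\varepsilon})\ge F(\delta\omega_{\underline u})=F(\omega_{\underline u})+\log\varepsilon>f+\log\varepsilon.$$
This contradicts (5), and (12) follows.

Thus $(1-\delta)V+\delta\underline u\le u^\varepsilon\le V$, so $u^\varepsilon\to V$ uniformly. Hence $V\in C^{1,1}(M)\cap\mathcal G_v$ and $V|_{\partial M}=v$.

By (3) and (5), $\omega_{u^\varepsilon}^{n+1}\wedge\beta^{m-1}=O(\varepsilon)$. In a chart, the functions $\psi+u^\varepsilon+C(|z|^2+|x|^2)$ are plurisubharmonic and converge uniformly. Bedford–Taylor continuity [BT] and multilinearity therefore give $\omega_V^{n+1}\wedge\beta^{m-1}=0$ as a current. As $V\in C^{1,1}$, this also holds almost everywhere.

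For uniqueness, let $U$ be another solution as in Theorem C. Then $U\le V$. Suppose $u^\varepsilon-U$ has a positive maximum, necessarily at an interior point. Bony's maximum principle [Bo] gives points tending to it at which $U$ satisfies the equation and $\nabla^2(u^\varepsilon-U)\le o(1)$. At these points $\omega_U$ eventually lies in $\Gamma$, which contradicts (3). Hence $u^\varepsilon\le U$ for all $\varepsilon$, and $U=V$. ∎

## 3. Curvature of $L^2$ metrics

For a nonvanishing local holomorphic section $s$ of a Hermitian bundle,
$$\Delta\log\|s\|_H^2\ge-\frac{\langle K(H)s,s\rangle_H}{\|s\|_H^2},\tag{13}$$
with equality where the covariant derivative of $s$ vanishes. Also $K(e^{-\chi}H)=K(H)+\Delta\chi$. These facts give the standard comparison principle.

**Lemma 2.** *Let $O\subset D$ be open, and let $H,H'$ be metrics that are smooth on $O$ and continuous on $\overline O$. If $K(H)\le0\le K(H')$ on $O$ and $H\le H'$ on $\partial O$, then $H\le H'$ on $O$.*

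*Proof.* Replacing $H'$ by $e^{-\delta\varrho}H'$ and letting $\delta\to0$, we may assume $K(H')>0$. Suppose $\|s\|^2_{H(z)}/\|s\|^2_{H'(z)}$ attains its maximum over all $(z,s)$ at some $z_0\in O$. Extend $s$ holomorphically so that its $H'$-covariant derivative vanishes at $z_0$. By (13), the logarithm of the ratio has positive Laplacian at $z_0$, which is impossible. ∎

In particular, if $-A\le K(G)\le A$ on $D$ and $e^{-\delta}G\le H_k\le e^\delta G$ on $\partial D$, then
$$e^{-\delta+A\varrho}\,G\le H_k\le e^{\delta-A\varrho}\,G\quad\text{on }\overline D.\tag{14}$$

Part (a) of the next lemma is the positivity theorem of Berndtsson and Wu [B1, W1]. Part (b) is a form of the Ma–Zhang curvature expansion [MZ]. We include a direct proof.

**Lemma 3.** *Let $U\in C^\infty(M)$ be fibrewise Kähler.*

(a) *If $k\omega_U+\operatorname{Ric}\omega\in\Gamma$, then $K(\mathrm{Hilb}_k(U))\ge0$.*

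(b) *Let $Y_j$ be the horizontal lift for $\omega_U$, and put $\mathcal D\varphi=\sum_j\partial\bar\partial\varphi(Y_j,\bar Y_j)$. There is $r\in C^\infty(M)$ such that, for each fixed $\varphi\in C^\infty(M)$, the metric $G=\mathrm{Hilb}_k(U+\varphi/k)$ satisfies*
$$\langle K(G)s,s\rangle_G=\int_X\big(kW(\omega_U)+\mathcal D\varphi+r\big)\,d\mu_s+O(k^{-1/2})\,\|s\|_G^2$$
*uniformly in $z$ and $s$. Here $d\mu_s=|s|^2_{h^k}e^{-kU-\varphi}\omega^n$.*

*Proof.* Take $\varphi=0$ in (a). View $s$ as an $(n,0)$-form with values in $L^k\otimes K_X^{-1}$. This bundle carries the weight
$$\Phi=k(\psi+U)+\varphi-\log\det(\psi_{\mu\bar\nu}),$$
whose curvature is $\Omega=k\omega_U+i\partial\bar\partial\varphi+\operatorname{Ric}\omega$. Give each fibre the Kähler metric $\Omega_X$.

Let $\Pi^\perp$ be the projection onto the orthogonal complement of the holomorphic sections. The curvature formula for $E_k$ as a subbundle of the bundle of $L^2$ sections [B1] is
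$$\langle K(G)s,s\rangle=\sum_j\Big(\int_X\Phi_{z_j\bar z_j}\,d\mu_s-\|\Pi^\perp(\Phi_{z_j}s)\|^2\Big).$$
Put $\eta_j=\bar\partial_X\Phi_{z_j}\wedge s$. By Hodge theory, $\|\Pi^\perp(\Phi_{z_j}s)\|^2=\langle\square^{-1}\eta_j,\eta_j\rangle$.

On $(n,1)$-forms, the Bochner–Kodaira formula reads $\square=1+\mathcal N$. Here $\mathcal N=\bar\nabla^*\bar\nabla$, and $\bar\nabla$ is the fibrewise covariant derivative of type $(0,1)$. Hence
$$\langle K(G)s,s\rangle=\int_XW(\Omega)\,d\mu_s+\sum_j\big\langle\mathcal N(1+\mathcal N)^{-1}\eta_j,\eta_j\big\rangle.\tag{15}$$
This proves (a).

For (b), write $\eta=\eta_j$. The identity $\frac t{1+t}=\frac t2-\frac{t(t-1)}{2(1+t)}$ and the spectral theorem give
$$\Big|\langle\mathcal N(1+\mathcal N)^{-1}\eta,\eta\rangle-\tfrac12\|\bar\nabla\eta\|^2\Big|\le\tfrac12\,\|\bar\nabla\eta\|\,\|\bar\nabla(\mathcal N-1)\eta\|.$$
In a unitary frame, $\mathcal N=-\sum_\mu\nabla_\mu\nabla_{\bar\mu}$. The commutator $[\nabla_\mu,\nabla_{\bar\nu}]$ is $\delta_{\mu\nu}$ plus a contraction with the curvature tensor $\mathrm{Rm}$ of $\Omega_X$. Therefore
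$$\nabla_{\bar\nu}(\mathcal N-1)\eta=-\sum_\mu\nabla_\mu\nabla_{\bar\nu}\nabla_{\bar\mu}\eta+\mathrm{Rm}*\bar\nabla\eta .$$

Now $\Omega_X/k\to\omega_U|_X$ smoothly. So in the metric $\Omega_X$ we have $|\mathrm{Rm}|=O(k^{-1})$ and $|\nabla^p\Phi_{z_j}|=O(k^{1-p/2})$ for each $p$.

Since $s$ is holomorphic, $\bar\nabla^p\eta=(\bar\nabla^{p+1}\Phi_{z_j})\,s$. Integration by parts and the same commutator give $\|\nabla s\|\le C\|s\|$. It follows that
$$\|\bar\nabla\eta\|\le C\|s\|,\qquad\|\bar\nabla(\mathcal N-1)\eta\|\le Ck^{-1/2}\|s\|.$$

Finally,
$$W(\Omega)=kW(\omega_U)+\mathcal D\varphi+\sum_j\operatorname{Ric}\omega(Y_j,\bar Y_j)+O(k^{-1}).$$
So (15) gives (b) with
$$r=\sum_j\Big(\operatorname{Ric}\omega(Y_j,\bar Y_j)+\tfrac12|\bar\nabla\bar\partial_XU_{z_j}|^2\Big),$$
where the last term is computed in the metric $\omega_U|_X$. ∎

## 4. Proof of Theorem A

Put $\rho_k=e^{k(u_k-V)}$.

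### Part (a)

Locally, $k(\psi+u_k)=\log\|\mathrm{ev}_x\|^2_{H_k^*}$, where the evaluation functional $\mathrm{ev}_x\in E_k^*$ is holomorphic in $x$. Since $K(H_k^*)=0$, (13) shows that $u_k$ is subharmonic on graphs.

By (2), $u_k\le v+(n\log k+C)/k$ on $\partial M$. So $u_k-(n\log k+C)/k\in\mathcal G_v$, which gives $\rho_k\le Ck^n$ on $M$. Integrating the inequality $|s|_{h^k}^2e^{-kV}\le\rho_k\|s\|^2_{H_k}$ gives $\mathrm{Hilb}_k(V)\le Ck^nH_k$.

For the other direction, fix $k_0$ with $k_0\omega_{\underline u}+\operatorname{Ric}\omega\in\Gamma$. Put $U=(1-k_0/k)u^\varepsilon+(k_0/k)\underline u$. Then $U|_{\partial M}=v$, and
$$k\omega_U+\operatorname{Ric}\omega=(k-k_0)\omega_{u^\varepsilon}+(k_0\omega_{\underline u}+\operatorname{Ric}\omega)\in\Gamma.$$
Lemmas 2 and 3(a) give $H_k\le\mathrm{Hilb}_k(U)$. Also $k|U-u^\varepsilon|\le C$, uniformly in $\varepsilon$. Letting $\varepsilon\to0$, we obtain $H_k\le C\,\mathrm{Hilb}_k(V)$.

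Now (OT1), applied to the uniformly bounded functions $V(z,\cdot)$, gives $\rho_k\ge c$. Thus
$$c\le\rho_k\le Ck^n,\tag{16}$$
and (a) is proved.

### Part (b)

*Fibre derivatives.* Fix $(z,x_0)\in M$. By Theorem C,
$$\psi+V(z,\cdot)=2\operatorname{Re}\ell+R,\qquad |R|\le C|x-x_0|^2,$$
with $\ell$ complex affine. Let $(s_i)$ be an $H_k(z)$-orthonormal basis, written in a local frame of $L^k$. The holomorphic vector $S=(s_ie^{-k\ell})_i$ satisfies $|S|^2=\rho_ke^{kR}$.

By (16), $|S(x_0)|\ge c$, and $|S|\le Ck^{n/2}$ for $|x-x_0|\le k^{-1/2}$. Cauchy's estimate gives, at $x_0$,
$$k\,|\nabla_x(u_k-V)|=\big|\nabla_x\log|S|^2\big|\le2|\nabla S|/|S|\le Ck^{(n+1)/2}.$$

*Base derivatives.* Let $G=\mathrm{Hilb}_k(v)$, using the extension of $v$. Lemma 3(b) gives $-Ck\le K(G)\le Ck$. So by (14),
$$e^{Ck\varrho}G\le H_k\le e^{-Ck\varrho}G.$$
Also $G(z+a)\le e^{Ck|a|}G(z)$. Hence
$$H_k(z+a)\le e^{Ck|a|}H_k(z)$$
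whenever $z,z+a\in\overline D$ and one of them lies in $\partial D$. Both sides have zero mean curvature, so Lemma 2 extends the inequality to all of $D\cap(D-a)$. Therefore $|\nabla_zu_k|\le C$. This completes the $L^\infty$ gradient bound.

*The $L^2$ bound.* By (a), we can choose $C$ so that $y=u_k-V+C/k$ satisfies $0\le y\le C'\log k/k$.

The function $u_k$ is subharmonic in $z$ and $\omega$-psh in $x$, and $V\in C^{1,1}$. So the Riemannian Laplacian satisfies $\Delta_My\ge-C$. The outer normal derivative $\partial_{\mathbf n}y$ on $\partial M$ is a base derivative, so it is bounded. Green's formula gives
$$\int_M|\nabla y|^2=-\int_My\,\Delta_My+\int_{\partial M}y\,\partial_{\mathbf n}y\le C\,\frac{\log k}k.$$

By interpolation, for $0<\alpha<1$ and $p\ge2$,
$$\|y\|_{C^{0,\alpha}}\le C\Big(\frac{\log k}k\Big)^{1-\alpha}k^{\alpha(n-1)/2},\qquad\int_M|\nabla y|^p\le Ck^{(p-2)(n-1)/2}\,\frac{\log k}k.$$
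These tend to zero in the stated ranges.

### Part (c)

We use rotating boundary data, as in the examples of Ross–Witt Nyström [RW]. Let $L=\mathcal O(1)$, with $\psi=\log(1+|x|^2)$ on $\mathbb C^n\subset\mathbb P^n$.

Let $g\ge0$ be a smooth convex function on $\mathbb R^n$ that vanishes on the unit ball. Put
$$q(x)=\delta\big(|\operatorname{Im}x|^2+g(\operatorname{Re}x)\big),$$
with $\delta>0$ so small that $q<1/4$ for $|x|\le4$. Let $\widetilde\max\ge\max$ be a regularized maximum that equals $\max$ when its arguments differ by at least $1/4$. Define
$$Q=\widetilde\max(q,\ \psi-\log10)\ \text{ for }|x|\le4,\qquad Q=\psi-\log10\ \text{ for }|x|\ge4.$$
Then $Q\ge0$ is smooth and strictly plurisubharmonic, and $Q=q$ for $|x|\le2$. Integrating over $\{|\operatorname{Re}x|\le1,\ |\operatorname{Im}x|\le k^{-1/2}\}$ shows that
$$I_k:=\int_{\mathbb C^n}e^{-kQ}\omega^n\ge ck^{-n/2}.$$

For $|\zeta|=1$ let $v(\zeta,x)=Q(\bar\zeta x)-\psi(x)$. This extends to smooth fibrewise Kähler data on $\partial D\times\mathbb P^n$. The function $\max(-\psi,\min v)$ belongs to $\mathcal G_v$, so $V(0,0)\ge0$.

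Since $m=1$, the metric $H_k$ is flat. So every $s\in E_k$ extends to a parallel, hence holomorphic, family $(s_z)_{z\in\overline D}$ with $s_0=s$ and constant norm. Write sections as polynomials. Substituting $x=\zeta y$ and using the sub-mean value inequality in $\zeta$, we get
$$\|s\|^2_{H_k(0)}=\int_{\mathbb C^n}\Big(\int_{|\zeta|=1}|s_\zeta(\zeta y)|^2\,\frac{|d\zeta|}{2\pi}\Big)e^{-kQ(y)}\,\omega^n\ge I_k\,|s(0)|^2.$$

Hence $\rho_k(0,0)\le Ck^{n/2}$. On $\partial M$, however, (2) gives $\rho_k\ge ck^n$. So the oscillation of $u_k-V$ is at least $\frac{n\log k}{2k}-\frac Ck$, which proves (c). ∎

## 5. Proof of Theorem B

Extend $V$ to a smooth fibrewise Kähler function on $B\times X$. Let $\mathcal D$ and $r$ be as in Lemma 3(b) for $U=V$; their formulas define them on all of $B\times X$. By Theorem C, $W(\omega_V)=0$ on $M$. Put
$$b_k=k(u_k-V)-n\log k.$$
We first show that $b_k$ converges uniformly. We then bound $b_k$ in $C^{2,1/2}$ at scale $k^{-1/2}$, and interpolate.

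### Step 1: an approximate first correction

The operator $\mathcal D$ is degenerate, so we do not try to solve $\mathcal D\varphi=-r$ smoothly. The following suffices.

**Lemma 4.** *For each $\delta>0$ there is $\varphi\in C^\infty(B\times X)$ with $|\mathcal D\varphi+r|\le\delta$ on $M$ and $|\varphi|\le\delta$ on $\partial M$.*

*Proof.* The operator $\mathcal D$ is a sum of squares of smooth real vector fields plus a smooth vector field. It therefore generates a diffusion $(z_t,x_t)$ on the compact manifold $B\times X$.

Since $\mathcal D=\Delta$ on functions of $z$, the process $z_t$ is Brownian motion with generator $\Delta$. As $\partial D$ is smooth, its exit time $\tau_D$ from $\overline D$ satisfies $\mathbb E_z\tau_D=-\varrho(z)$ for $z\in\overline D$.

Choose a smooth $q\ge0$ on $B$ whose zero set is $\overline D$. For $N>0$ put
$$m_N(t,z)=\mathbb E_z\,e^{-N\int_0^tq(z_s)ds},\qquad f_t(z,x)=\mathbb E_{z,x}\Big[e^{-N\int_0^tq(z_s)ds}\,r(z_t,x_t)\Big].$$
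By the Feynman–Kac formula and smooth dependence of the diffusion on its starting point [IW, Chapter V], $f_t$ is smooth and
$$\partial_tf_t=(\mathcal D-Nq)f_t,\qquad f_0=r.$$
So $\varphi=\int_0^{t_0}f_t\,dt$ is smooth, and on $M$,
$$|\mathcal D\varphi+r|=|f_{t_0}|\le\|r\|_\infty\,m_N(t_0,z),\qquad|\varphi|\le\|r\|_\infty\int_0^{t_0}m_N(t,z)\,dt.$$

As $N\to\infty$, the continuous functions $m_N(t,z)$ decrease to $\mathbb P_z(\tau_D\ge t)$. So the two right sides decrease to limits that are at most $\|r\|_\infty|\varrho|/t_0$ and $\|r\|_\infty|\varrho|$, respectively. The second limit vanishes on $\partial D$.

Fix $t_0$ so that the first limit is less than $\delta$ on $\overline D$. By compactness, both required bounds hold for large $N$. ∎

### Step 2: uniform convergence of $b_k$

Given $\delta\in(0,1)$, take $\varphi$ from Lemma 4 and put $G=\mathrm{Hilb}_k(V+\varphi/k)$. For large $k$, Lemma 3(b) gives $-2\delta\le K(G)\le2\delta$. By (14),
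$$e^{-C_1\delta}G\le H_k\le e^{C_1\delta}G,\qquad C_1=1+2\sup|\varrho|.\tag{17}$$
Together with (2), this gives
$$\limsup_{k\to\infty}\Big\|b_k-\varphi-\log\frac{(\omega_V|_X)^n}{(2\pi)^nn!\,\omega^n}\Big\|_{L^\infty(M)}\le C_1\delta.$$
Since $\delta$ is arbitrary, $(b_k)$ is uniformly Cauchy. Its limit $b$ is continuous.

From now on, $\delta$ is a fixed small number depending only on $D$, to be specified in Step 4. We fix the corresponding $\varphi$ and $G$. The numbered constants $C_1,\dots,C_4$ depend only on $D$; the constants $C$ may depend on $\varphi$.

### Step 3: holomorphic frames at scale $k^{-1/2}$

Fix $z_0\in\overline D$, and let $\mathbb B=\{|z-z_0|<3k^{-1/2}\}$. Choose $A$ with $\omega_V+A\beta>0$ on $B\times X$. For large $k$, the weight
$$k(\psi+V+A|z-z_0|^2)-\log\det(\psi_{\mu\bar\nu})$$
is plurisubharmonic, and $kA|z-z_0|^2$ is bounded on $\mathbb B$. By (OT2), each $s\in E_k$ has a holomorphic extension $\tilde s:\mathbb B\to E_k$ with $\tilde s(z_0)=s$ and
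$$k^m\int_{\mathbb B\times X}|\tilde s|^2_{h^k}e^{-kV}\le C\|s\|^2_{G(z_0)}.\tag{18}$$
We take the extension of least norm, which is linear in $s$.

Let $p=(z,x)$ with $|z-z_0|\le k^{-1/2}$. Near $p$ write
$$\psi+V=2\operatorname{Re}\ell+R,\tag{19}$$
where $\ell$ is complex affine and $R=O(|\cdot-p|^2)$. Then $|\tilde s|^2_{h^k}e^{-kV}=|\tilde se^{-k\ell}|^2e^{-kR}$.

After the ball of radius $k^{-1/2}$ about $p$ is rescaled to unit size, $kR$ is bounded in $C^3$. Cauchy's estimates therefore give, for $0\le j\le3$,
$$\big|\nabla^j\big(|\tilde s|^2_{h^k}e^{-kV}\big)(p)\big|\le Ck^{j/2+m+n}\int_{|p'-p|<k^{-1/2}}|\tilde s|^2_{h^k}e^{-kV}.\tag{20}$$
Put $G_0=\mathrm{Hilb}_k(V)$. Integrating (20) over $x\in X$ and using (18), we obtain
$$\big|\nabla_z^j\|\tilde s\|^2_{G}\big|+\big|\nabla_z^j\|\tilde s\|^2_{G_0}\big|\le Ck^{j/2}\|s\|^2_{G(z_0)},\qquad 0\le j\le 3.\tag{21}$$

Let $(s_i)$ be a $G(z_0)$-orthonormal basis. Let $\mathbf G,\mathbf G_0,\mathbf H$ be the Gram matrices of $(\tilde s_i)$ for $G,G_0,H_k$. All matrix norms below are operator norms.

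Write $z=z_0+\kappa k^{-1/2}y$ with $|y|\le1$. By (21), we can fix $\kappa\in(0,1)$, independent of $k$ and $z_0$, so that the $y$-derivatives of $\mathbf G$ and $\mathbf G_0$ of orders $1,2,3$ have norm at most $\delta$. Since $\mathbf G(0)=I$, the $\tilde s_i$ form a holomorphic frame for $|y|\le1$.

### Step 4: estimates independent of the rank

Let $O$ and $\Sigma$ be the parts of $\{|y|\le1\}$ corresponding to $\overline D$ and $\partial D$. The hypersurfaces $\Sigma$ are dilates of $\partial D$, so they are uniformly smooth. On $O$, the equation $K(H_k)=0$ and (17) give
$$\Delta_y\mathbf H=\sum_j\mathbf H_{\bar y_j}\mathbf H^{-1}\mathbf H_{y_j},\qquad\|\mathbf H-I\|\le C_2\delta.\tag{22}$$
We require $C_2\delta\le1/2$.

Let $\mathbf J=\mathbf G_0$ if $\Sigma\neq\emptyset$, and $\mathbf J=I$ otherwise. Then $\mathbf H-\mathbf J$ vanishes on $\Sigma$. By (22) and the bound on $\nabla\mathbf G_0$, we have $\|\mathbf H-\mathbf J\|\le C_3\delta$ on $O$.

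Linear estimates for the Laplacian hold for matrix functions in operator norm, with constants independent of the size of the matrix. To see this, apply them to $\xi^*(\mathbf H-\mathbf J)\xi'$ for unit vectors $\xi,\xi'$. In particular, for $y_0\in O$ and $0<t<1-|y_0|$, the interior and boundary gradient estimates bound $\|\nabla(\mathbf H-\mathbf J)(y_0)\|$ by a constant depending only on $D$ times
$$t^{-1}\sup\|\mathbf H-\mathbf J\|+t\sup\|\Delta_y(\mathbf H-\mathbf J)\|.\tag{23}$$
The suprema are over $O\cap\{|y-y_0|\le t\}$.

Choose $y_0$ maximizing $(1-|y|)\|\nabla\mathbf H(y)\|$ on $O$, and put $\Lambda=\|\nabla\mathbf H(y_0)\|$. Suppose the maximum exceeds $2$. Then $t=\sqrt\delta/\Lambda$ is at most $(1-|y_0|)/2$, so $\|\nabla\mathbf H\|\le2\Lambda$ for $|y-y_0|\le t$. By (22) and (23),
$$\Lambda\le C_4\big(1+\delta/t+t\Lambda^2\big)=C_4\big(1+2\sqrt\delta\,\Lambda\big).$$
Our last requirement on $\delta$ is $4C_4\sqrt\delta\le1$. It gives $\Lambda\le2C_4$. In either case, $\nabla\mathbf H$ is uniformly bounded on $O\cap\{|y|\le3/4\}$.

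By (22), $\Delta_y\mathbf H$ is bounded there. The linear $C^{1,1/2}$ estimate for $\mathbf H-\mathbf J$ then shows that the right side of the equation in (22) is bounded in $C^{0,1/2}$ on $O\cap\{|y|\le2/3\}$. The Schauder estimate now yields
$$\|\mathbf H\|_{C^{2,1/2}(O\cap\{|y|\le1/2\})}\le C,\tag{24}$$
uniformly in $k$ and $z_0$.

### Step 5: conclusion

Let $p=(z_0,x_0)\in M$, and take the decomposition (19) at $p$. Use the rescaled coordinates
$$(z,x)=p+\kappa k^{-1/2}(y,y').$$
The row vector $S=k^{-n/2}(\tilde s_ie^{-k\ell})_i$ is holomorphic. By (18) and (20) with $j=0$, applied to all $s$ of unit norm, $S$ is bounded on the unit ball. So its derivatives are bounded on smaller balls. By the definition of $FS_k$,
$$e^{b_k}=S\,\mathbf H^{-1}S^*\,e^{-kR}.$$

The functions $b_k$ are uniformly bounded by Step 2. Together with (24), this bounds $b_k$ in $C^{2,1/2}$, in the rescaled coordinates, on the part of $\{|(y,y')|\le1/2\}$ that lies in $M$.

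The oscillation of $b_k$ on this set tends to zero uniformly in $p$, because $b_k\to b$ uniformly and $b$ is uniformly continuous. The set contains a cone of fixed size with vertex $p$. Interpolation between $C^0$ and $C^{2,1/2}$, applied to $b_k-b_k(p)$, shows that the first and second rescaled derivatives of $b_k$ at $p$ tend to zero, uniformly in $p$.

In the original coordinates, this says
$$|\nabla b_k|=o(k^{1/2}),\qquad|\nabla^2b_k|=o(k)$$
uniformly on $M$. Since $u_k-V=(n\log k+b_k)/k$, Theorem B follows. ∎
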